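# Stationary vortex arrays with prescribed positions and chirality in a strained honeycomb polariton lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

Strain gives light in a honeycomb lattice of resonators a Landau level without breaking reciprocity. Simulations have shown that polaritons can condense into this level and form vortices, but the number and sign of the vortices are left to chance, and large arrays do not come to rest. Here we show that a static incoherent pump can fix the outcome. For any finite configuration of vortices we construct a pump profile that brings only this configuration and its time-reversed copy to threshold. We prove that, close to threshold and for a magnetic length large compared with the lattice spacing, almost every initial condition of the mean-field equations relaxes to one of these two stationary, single-valley arrays. This holds for any interaction strength and any reservoir-induced blueshift. If one pillar is detuned, a single array attracts almost every initial condition, and changing only the pump reverses its chirality. In two regimes we also obtain explicit pump windows at finite strain.

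## 1 Introduction

A gradient in the hopping of a honeycomb lattice acts as a magnetic field of opposite sign in the two Dirac valleys [1,2]. The resulting $n=0$ Landau level has been imaged in micropillar lattices [3]. It occupies one sublattice, so gain on that sublattice selects it [4].

Lledó, Carusotto and Szymańska [5] found numerically that a polariton condensate in this level can choose one valley and form a vortex array. In their simulations the vortex number varies between runs, domains of opposite valleys sometimes survive, and wide pumps give rotating or chaotic arrays. They verified robustness to a reservoir blueshift smaller than the linewidth, and asked whether one valley could be favored without non-reciprocal elements.

Parts of this problem have been solved in other settings. Circulating modes of a degenerate laser doublet are known to be locally stable near threshold [6]. Exceptional points select a sense of circulation in microcavities [7] and in triangular laser arrays [8]. Recent experiments switch the winding of a triad of polariton condensates [9] and program polarization singularities with a shaped pump [10]. Lyapunov functions are known for dissipatively coupled lasers, but they generally have many local minima [11]. To our knowledge, none of these approaches guarantees that a condensate reaches a prescribed many-vortex state.

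In this work we obtain such a guarantee for the noiseless equations of Ref. [5]. The key fact is that, inside the Landau level, the interference between neighboring sites is determined by the intensities. An incoherent pump can therefore act as a phase-sensitive coupling. We use this to reduce the whole degenerate level to one chosen doublet, and then determine the global nonlinear dynamics. All results are analytical.

## 2 Results

### 2.1 Landau level of a finite strained lattice

We set $\hbar=1$. The $B$ sites lie at $\mathbf r=(3dj/2,\sqrt3\,dl/2)$, with $j+l$ even. The $A$ site to the left of $(j,l)$ couples to it with hopping $J_j=J(1+\tau j/2)>0$, and to $(j-1,l\pm1)$ with hopping $J$. This is the strain of Ref. [5], with magnetic length $\ell_B=3d/\sqrt{2\tau}$.

Our termination differs from that of Ref. [5]. A *flake* is a finite set of hexagons, connected through shared edges, together with all the $B$ neighbors of its $A$ sites. For amplitudes $\psi=(a,b)$ on the two sublattices,

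$$
H\psi=-(Db,\,D^{T}a),\qquad (Db)_{jl}=J_j\,b_{jl}+J\,(b_{j-1,l+1}+b_{j-1,l-1}). \tag{1}
$$

The excess of $B$ sites produces exact zero modes, as in Ref. [12]. We write $Z=\ker D$, and $\Pi$ for the orthogonal projector on $Z$. Appendix A shows that every other eigenvalue of $H$ has modulus at least $\Delta$, where

$$
\Delta^2\ge \tau J\,(J_{\min}-\tau J/4) \tag{2}
$$

and $J_{\min}$ is the smallest $J_j$ in the flake. Thus $Z$ is an exactly flat $n=0$ level, and no edge states cross its gap.

We call $\phi\in Z$ *chiral* if $\operatorname{Im}(\phi_r^*\phi_{r'})\ne0$ whenever $r\neq r'$ neighbor the same $A$ site. To specify vortices, let $\zeta=X+iY$ be the position in units of $\ell_B$. Fix a rectangle $\mathcal R$ in this plane and take the flake whose hexagons have their centers in $\mathcal R$. Choose any nonzero polynomial $f$ and set

$$
F=e^{-X^2/2}f(\zeta),\qquad \Phi_+=e^{2\pi il/3}F,\qquad \Phi_-=\Phi_+^*, \tag{3}
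$$

with $\Phi_\pm=0$ on the $A$ sites. The factors $e^{\pm2\pi il/3}$ are the Bloch phases of the two valleys, and the zeros of $f$ are the vortices. We scale $f$ so that $\int_{\mathcal R}|F|^4=\int_{\mathcal R}|F|^2$. Appendix A constructs an exact chiral zero mode

$$
\phi=\Phi_++O(\sqrt\tau), \tag{4}
$$

where the error is uniform over the flake.

### 2.2 Pump, losses and interactions

The mean-field equation on each site is

$$
i\partial_t\psi=(H+V+U|\psi|^2)\psi+\frac{\alpha+i}{2}\,\frac{P}{1+|\psi|^2/n_s}\,\psi-\frac{i\gamma}{2}\psi . \tag{5}
$$

Here $U$ is the interaction, $\gamma$ the loss rate and $n_s$ the saturation density. The pump $P\ge0$ and the static detuning $V$ act only on $B$ sites. For $\alpha=V=0$ this is the noiseless model of Ref. [5], whose Wigner offset can be absorbed into $P$, $n_s$ and the frequency origin. The parameter $\alpha$ adds the reservoir blueshift, equal to $\alpha\gamma/2$ when gain balances loss.

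We work in the frame rotating at frequency $\alpha\gamma/2$ and measure time in units of $2/\gamma$. Define

$$
c=1-i\alpha,\qquad \tilde c=c+2iUn_s/\gamma,\qquad h=P/\gamma-1,\qquad v=2V/\gamma .
$$

When $h$ and $v$ are small on the $B$ sites, the dynamics of $x=\psi/\sqrt{n_s}$ reduces to the Landau-level equation (Appendix B)

$$
\dot x=\Pi\big[(c\,h-iv-\tilde c\,|x|^2)\,x\big],\qquad x\in Z. \tag{6}
$$

A state is *stationary* if it evolves only by a global phase. We identify states that differ by such a phase.

### 2.3 A pump that singles out one array

A pump gives equal gain to $\phi$ and $\phi^*$. The smallest space it can single out is therefore $\mathcal K=\operatorname{span}(\phi,\phi^*)$. This can always be achieved.

**Lemma 1.** *Take any flake with any positive hoppings, and any chiral zero mode $\phi$. There is a real profile $G$, given by Eq. (9), such that $\sum_rG_r|x_r|^2\le0$ for all $x\in Z$, with equality exactly on $\mathcal K$.*

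*Proof.* Label the $B$ corners of a hexagon $1,2,3$. Set $C_1=\operatorname{Im}(\phi_2^*\phi_3)$, and define $C_2,C_3$ cyclically. These real numbers are nonzero and satisfy $\sum_iC_i\phi_i=0$. With arbitrary positive weights $w_{\rm hex}$, define

$$
Q(x)=\sum_{\rm hex}w_{\rm hex}\,|C_1x_1+C_2x_2+C_3x_3|^2 . \tag{7}
$$

This form vanishes on $\mathcal K$. Conversely, let $x\in Z$ have $Q(x)=0$. Because $\phi$ is chiral, we can subtract an element of $\mathcal K$ so that $x$ vanishes on two corners of one hexagon. Equation (7) makes it vanish on the third. Then $Dx=0$ makes it vanish on all neighbors of that hexagon's $A$ sites. These include two corners of each adjacent hexagon, so by induction $x=0$ everywhere.

It remains to express $Q$ through the intensities $n_r=|x_r|^2$. Two corners $i,k$ of a hexagon share an $A$ site. Call its third neighbor $o$, and its three hoppings $J_{(i)},J_{(k)},J_{(o)}$. The condition $J_{(i)}x_i+J_{(k)}x_k=-J_{(o)}x_o$ gives the law of cosines,

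$$
2\operatorname{Re}(x_i^*x_k)=\frac{J_{(o)}^2n_o-J_{(i)}^2n_i-J_{(k)}^2n_k}{J_{(i)}J_{(k)}} . \tag{8}
$$

Define $G_r$ by matching the coefficient of each $n_r$ in

$$
-\sum_rG_rn_r=\sum_{\rm hex}w_{\rm hex}\Big[\sum_iC_i^2n_i+\sum_{i<k}C_iC_k\,\frac{J_{(o)}^2n_o-J_{(i)}^2n_i-J_{(k)}^2n_k}{J_{(i)}J_{(k)}}\Big]. \tag{9}
$$

By Eq. (8), $\sum_rG_r|x_r|^2=-Q(x)$ on $Z$. ∎

The profile is local: $G_r$ depends only on the target near $r$. The two-dimensional common kernel of two families of triangle equations is the space of covariant constants of Dynnikov and Novikov [13]. Our step is to turn one family into a pump by means of Eq. (8). The result plays the role of a dual certificate in phase retrieval [14].

### 2.4 Condensation into the prescribed array

Our main result concerns the full lattice equation (5).

**Theorem 1.** *Fix $\mathcal R$, $f$, positive $J,\gamma,n_s$, arbitrary real $U,\alpha$, and an accuracy $\delta>0$. For all sufficiently small $\tau$ the following hold.*

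*(i) Let $V=0$ and $P=\gamma[1+\eta(G+\epsilon)]$. Take $\epsilon>0$ sufficiently small, and then $\eta>0$ sufficiently small. There are two exponentially stable stationary states $\psi_\pm$, and Lebesgue-almost every initial condition converges to one of them. For a suitable amplitude $\psi_0>0$ and suitable global phases,*

$$
\max_{\rm sites}\big|\psi_\pm/\psi_0-\Phi_\pm\big|<\delta . \tag{10}
$$

*(ii) There are a static detuning of a single $B$ pillar and two pump profiles $P^\pm$ with the following property. Under $P^\pm$, almost every initial condition converges to one exponentially stable stationary state $\psi_\pm$, which obeys Eq. (10).*

Equation (10) fixes the valley and the vortices. Wherever $|F|>2\delta$, the phase of $e^{-2\pi il/3}\psi_+$ differs from that of $F$ by less than $\pi/6$. Its winding around any loop in this region thus counts the enclosed zeros of $f$. The state $\psi_-$ has anti-vortices at the same positions. Valley domains, moving arrays and other vortex patterns occur at late times only for a set of initial conditions of measure zero.

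The proof is in Appendix B. Losses on the $A$ sites remove everything outside $Z$, and the profile $G$ removes everything outside $\mathcal K$. Within $\mathcal K$, each valley saturates the other twice as strongly as it saturates itself, so only one survives.

Part (ii) answers the question of Ref. [5] without breaking reciprocity. The detuned pillar scatters between the valleys conservatively, while a modulation of the pump scatters between them dissipatively. We make the two nearly cancel in one direction, following the exceptional-point mechanism of Refs. [7,8].

Some conservative term is necessary. For $U=\alpha=V=0$, the map $(a,b)\mapsto(-a^*,b^*)$ sends solutions to solutions, so no pump can favor a valley.

### 2.5 Explicit pump windows and robustness

Theorem 1 does not say how small its parameters must be. In two regimes we can give explicit conditions, valid at finite strain.

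Measure $\phi$ in units of $\sqrt{n_s}$, now with arbitrary amplitude. Let $g$ be a positive multiple of $G$ and set $g_0=\max|g_r|$. Let $\Lambda$ be the smallest eigenvalue of $-\Pi g\Pi$ on the orthogonal complement of $\mathcal K$ in $Z$. Lemma 1 gives $0<\Lambda\le g_0$. With $\Delta$ the smallest nonzero singular value of $D$, define

$$
\Omega=4\Delta^2/\gamma^2,\qquad \theta=2g_0^2/\Omega .
$$

**Theorem 2.** *Take any flake with any positive hoppings, and any chiral zero mode $\phi$.*

*(i) Consider Eq. (5) with $U=\alpha=V=0$ and $P=\gamma(1+g)(1+|\phi|^2)$. Suppose that*

$$
g_0\le\min(1/2,\ \Omega/4),\qquad \theta+(1+g_0)\max|\phi_r|^2<\Lambda . \tag{11}
$$

*Then almost every initial condition converges to a stationary state whose $B$ component $\sqrt{n_s}\,x$ satisfies*

$$
\Lambda\operatorname{dist}(x,\mathcal K)^2+\sum_r(1+g_r)\frac{(|x_r|^2-|\phi_r|^2)^2}{1+|x_r|^2}\le\theta\,\|x\|^2 . \tag{12}
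$$

*The left side vanishes only at $x=\phi$ and $x=\phi^*$, up to a phase.*

*(ii) Consider Eq. (6) with any $U$ and $\alpha$, with $h=g+|\phi|^2$ and the matched detuning $V=-Un_sh$. If $\max|\phi_r|^2<\Lambda$, almost every initial condition converges exactly to $\phi$ or $\phi^*$.*

*(iii) For $P=\gamma(1+|\phi|^2)$ and $V=-Un_s|\phi|^2$, the state $\sqrt{n_s}\,\phi$ is an exact stationary solution of Eq. (5). If $U=\alpha=0$, it is exponentially stable at every amplitude.*

The proof is in Appendix C. Part (i) uses no projection on the Landau level, and its error parameter $\theta$ scales as $(\gamma/J)^2$. It covers the non-interacting regime, where Ref. [5] found that both valleys can stay occupied and suppress the vortices. Part (iii) shows that the arrays also exist far above threshold.

Lemma 1 and Theorem 2 allow hopping disorder of any strength, provided the target is a zero mode of the disordered lattice. The conclusions of Theorem 1 persist under sufficiently small changes of the hoppings, site energies, loss rates and pump, including leakage of the pump onto the $A$ sites. This follows from Lemma 2(a) in Appendix B.

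## 3 Discussion

With a site-resolved pump, the number, positions and sign of the vortices become design parameters. The array is stationary and forms from almost any initial state, without a coherent seed or a switch-on protocol. A reservoir blueshift larger than the linewidth is no obstacle in principle: its uniform part only shifts the $B$ sublattice, which leaves $Z$ intact.

There are three limitations. First, the results are mean-field statements, and noise can switch between the two states of Theorem 1(i). Second, for the full interacting model we prove that a pump window exists but do not bound its width. The window for valley selection lies near an exceptional point and should be especially narrow. Third, we do not claim that $\Lambda$ stays finite as the number of vortices $N$ grows.

A rough estimate, which is not part of the theorems, indicates the scale. For a periodic triangular array, keep only the six lowest Fourier components of $g$. Projection on the Landau level multiplies them by $e^{-\pi/\sqrt3}\approx0.16$, and the smallest allowed displacement of the array shifts their phases by $2\pi/\sqrt N$. This suggests $\Lambda\sim2g_0/N$, a window of a few percent for $N\sim16$ and $g_0\sim0.3$. For a given sample, $\Lambda$ is an eigenvalue of an explicit matrix, and the weights $w_{\rm hex}$ can be chosen to enlarge it. Whether global convergence can be extended far above threshold remains open.

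## A Zero modes of the strained flake

**Gap.** Extend $a$ by zero outside the flake and let $a_j$ be its $j$th column. Define the symmetric operator $(Ta_j)_l=J(a_{j,l+1}+a_{j,l-1})$. Every $B$ neighbor of the support of $a$ belongs to the flake, so

$$
\|D^Ta\|^2=\sum_j\|J_ja_j+Ta_{j+1}\|^2=\sum_j\|Ta_j+J_ja_{j+1}\|^2+\sum_j(J_j^2-J_{j-1}^2)\|a_j\|^2 .
$$

The second equality follows by expanding the squares and shifting $j$. Since $J_j^2-J_{j-1}^2=\tau J(J_j-\tau J/4)$, we obtain Eq. (2). In particular, there are no zero modes on the $A$ sublattice.

**Prescribed vortices.** Put $s=\sqrt{\tau/2}$, so that $X=js$ and $Y=ls/\sqrt3$. Define $W_j$ by $W_0=1$ and $W_{j-1}=(1+s^2j)W_j$. Substitution in Eq. (1) shows that

$$
b^{(q)}_{jl}=e^{ikl}(-2\cos k)^jW_j,\qquad k=\frac{2\pi}{3}+\frac{qs}{\sqrt3},
$$

is an exact zero mode. On the flake $\ln W_j=-X^2/2+O(s)$, while $-2\cos k=1+qs+O(s^2)$. Hence

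$$
b^{(q)}=e^{2\pi il/3}\big[e^{-X^2/2}e^{q\zeta}+O(s)\big],
$$

uniformly for complex $|q|\le1$. By Cauchy's estimates, the zero mode $\phi^{(0)}=f(\partial_q)b^{(q)}|_{q=0}$ obeys Eq. (4).

The mode $b^{(0)}$ is chiral, because its phases around each $A$ site differ by $\pm2\pi/3$. For $\phi=\phi^{(0)}+\lambda b^{(0)}$ with real $\lambda$, each relevant $\operatorname{Im}(\phi_r^*\phi_{r'})$ is therefore a quadratic polynomial in $\lambda$ with nonzero leading coefficient. All but finitely many $\lambda$ give a chiral mode, and we take $|\lambda|<s$.

**Overlaps.** Along a column, $l$ advances in steps of two. The factors $e^{4\pi il/3}$ and $e^{8\pi il/3}$ then sum to zero over any three consecutive sites. Using Eq. (4) and the normalization of $F$, we find as $\tau\to0$

$$
\frac{\sum|\phi|^4}{\|\phi\|^2}\to1,\qquad \frac{\sum\phi^2}{\|\phi\|^2},\ \ \frac{\sum|\phi|^2\phi^2}{\|\phi\|^2},\ \ \frac{\sum\phi^4}{\|\phi\|^2}\to0 . \tag{13}
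$$

Moreover $\max|\phi|$ stays bounded, and $\|\phi\|^2/N_B$ has a positive limit, where $N_B$ counts the $B$ sites.

## B Proof of Theorem 1

### B.1 A reduction lemma

All flows below are smooth and commute with global phase rotations. A *Morse decomposition* of the global attractor is a finite ordered list of disjoint compact invariant sets $M_i$. It must have the property that every other trajectory in the attractor runs from some $M_i$ to a later one. Every forward trajectory then approaches one $M_i$.

We call a flow *simple* if it has a global attractor with a Morse decomposition into connected normally hyperbolic manifolds, and those without unstable normal directions are circles. We use three standard theorems.

1. A compact normally hyperbolic manifold is the maximal invariant set in a neighborhood. Forward trajectories that stay near it lie on its $C^1$ local stable manifold. These properties persist in a fixed neighborhood under $C^1$-small perturbations, with the same stable and unstable dimensions [15].
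2. Take disjoint isolating neighborhoods of the $M_i$, inside a ball that isolates the attractor. For any sufficiently close flow, their maximal invariant sets form a Morse decomposition of the maximal invariant set in the ball [16].
3. A compact disc of equilibria with uniformly attracting normal directions continues, under a small smooth perturbation, to a nearby smooth locally invariant graph. The graph contains all complete trajectories that stay near the disc [17].

For a simple flow, the points that approach an $M_i$ with an unstable direction lie in countably many preimages of a submanifold of positive codimension. They form a null set. Almost every trajectory therefore converges exponentially to an attracting circle. This circle is locally maximal, so phase rotations preserve it, and it represents one stationary state.

**Lemma 2.** *In each part, assume that the global attractors exist and lie in a ball independent of the perturbation.*

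*(a) Simplicity persists under perturbations that are $C^1$-small on a larger ball. The attracting circles persist, move only slightly, and keep their number.*

*(b) Let $\dot x=Lx+\lambda R(x,\lambda)$ with $R$ smooth. Suppose that $(\ker L)^\perp$ is invariant under $L$, and that the spectrum there has negative real part. Let $\Pi_0$ be the orthogonal projector on $\ker L$. If the reduced flow $\dot x=\Pi_0R(x,0)$ on $\ker L$ is simple, so is the full flow for small $\lambda>0$. Its attracting circles correspond one-to-one to those of the reduced flow and converge to them as $\lambda\to0$.*

*Proof.* Part (a) follows from theorems 1 and 2 of the list.

For (b), variation of constants shows that the component of $x$ orthogonal to $\ker L$ is $O(\lambda)$ on the attractor. By theorem 3 of the list, the attractor lies in an invariant graph over a large disc in $\ker L$. In the slow time $\lambda t$, the flow on this graph is $C^1$-close to the reduced flow, so the argument for (a) applies. Directions transverse to the graph contract at a rate of order one, while all rates along it are $O(\lambda)$. The Morse sets are thus normally hyperbolic in the full space, with no new unstable directions. ∎

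### B.2 From the lattice to the Landau level

Replace $h,v$ by $\eta h,\eta v$, and write $\psi=\sqrt{\eta n_s}\,x$. With $\mathcal D=2D/\gamma$, Eq. (5) takes the form of Lemma 2(b), with $\lambda=\eta$ and

$$
L(a,b)=(i\mathcal Db-c\,a,\ i\mathcal D^Ta).
$$

The kernel of $L$ is $Z$, and $Z^\perp$ is invariant. A normalized eigenvector in $Z^\perp$ has an eigenvalue with real part $-\|a\|^2$. This cannot vanish, because $a=0$ would force $\mathcal Db=0$. The reduced flow is Eq. (6).

To bound the attractor, let $n_r=|x_r|^2$, $h_+=\max(0,\max h)$ and $\eta\le1/2$. Then

$$
\frac12\frac{d\|x\|^2}{dt}=\eta\sum_B\frac{(h_r-n_r)n_r}{1+\eta n_r}-\sum_An_r\le\eta\big[2N_B(h_++1)^2-\|x\|^2\big].
$$

Indeed, a summand on $B$ is at most $-n_r$ if $n_r\ge2(h_++1)$, and at most $h_+n_r$ otherwise. The bound on the attractor is independent of $\eta$. It therefore suffices to show that Eq. (6) is simple and to locate its attracting circles.

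### B.3 From the Landau level to two modes

In Eq. (6) put $h=G+\epsilon h_1$, $v=\epsilon v_1$ and $x=\sqrt\epsilon\,y$:

$$
\dot y=c\,\Pi Gy+\epsilon\,\Pi\big[(c\,h_1-iv_1-\tilde c|y|^2)y\big].
$$

By Lemma 1, $c\,\Pi G\Pi$ has kernel $\mathcal K$ in $Z$, and its other eigenvalues have negative real part. Since $\operatorname{Re}c=\operatorname{Re}\tilde c=1$,

$$
\frac12\frac{d\|y\|^2}{dt}\le\epsilon\big(\max h_1\,\|y\|^2-\|y\|^4/N_B\big). \tag{14}
$$

Lemma 2(b) applies again. It leaves the bracketed term projected on $\mathcal K$.

Choose a pillar $r_0$, and fix the global phase of $\phi$ so that $\phi_{r_0}$ is real. This value is nonzero because $\phi$ is chiral. For real $\mu,\nu$ and complex $\kappa$, take

$$
h_1=\mu+\kappa\,\phi^{*2}+\kappa^*\phi^2,\qquad (v_1)_r=\nu\,\frac{\|\phi\|^2}{|\phi_{r_0}|^2}\,\delta_{rr_0}.
$$

Write $y=y_+\phi+y_-\phi^*$. By Eq. (13), the coefficients of the two-mode equation converge, as $\tau\to0$, to those of

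$$
\dot y_\pm=\big[c\mu-i\nu-\tilde c\,(|y_\pm|^2+2|y_\mp|^2)\big]y_\pm+q_\pm y_\mp , \tag{15}
$$

where $q_+=c\kappa^*-i\nu$ and $q_-=c\kappa-i\nu$. Dividing Eq. (14) by $\|\phi\|^2$ bounds the attractors in the coordinates $y_\pm$, uniformly in $\tau$. By Lemma 2(a), it remains only to analyze Eq. (15).

### B.4 The two-mode flow

**Part (i).** Take $\mu=1$ and $\nu=\kappa=0$. The intensities $n_\pm=|y_\pm|^2$ obey $\dot n_\pm=2n_\pm(1-n_\pm-2n_\mp)$. The function

$$
\mathcal W=-n_+-n_-+\tfrac12(n_+^2+n_-^2)+2n_+n_-
$$

is coercive and satisfies $\dot{\mathcal W}=-2\sum_\pm n_\pm(1-n_\pm-2n_\mp)^2$. It gives the following Morse decomposition.

| Set | $(n_+,n_-)$ | Normal growth rates |
|---|---|---|
| Origin | $(0,0)$ | $+1$ |
| Torus | $(1/3,1/3)$ | $-2,\ +2/3$ |
| Two circles | $(1,0),\ (0,1)$ | $-2,\ -1$ |

The motion on each set is a rigid rotation, so each is normally hyperbolic. The flow is simple, and its attracting states are $y=\phi$ and $y=\phi^*$.

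Choose $\tau$, then $\epsilon$, then $\eta$ small. Sections B.3 and B.2 and Eq. (4) give part (i), with $\psi_0=\sqrt{\eta\epsilon n_s}$. For small $\eta$ the pump is positive.

**Part (ii).** Take $\nu=1$ and $\kappa=(q+i)/c$. Using $c+c^*=2$, we find

$$
q_-=q,\qquad q_+=(cq^*-2i)/c^* .
$$

The map $q\mapsto q_+q_-$ vanishes at $q=0$ and has an invertible real derivative there. For every small $\sigma>0$ we can therefore choose a small $q$ with $q_+q_-=\sigma^2$. The ratio $\rho=\sigma/|q_+|$ tends to zero with $\sigma$. Fix $\sigma$ so that $\rho\max_{\mathcal R}|F|<\delta/2$.

Set $\mu=-\sigma+\lambda$, $y_+=\sqrt\lambda\,z_1$ and $y_-=\sqrt\lambda\,(\sigma/q_+)z_2$. After removing a common phase rotation, Eq. (15) becomes

$$
\begin{aligned}
\dot z_1&=\sigma(z_2-z_1)+\lambda\big[1-\tilde c\,(|z_1|^2+2\rho^2|z_2|^2)\big]z_1,\\
\dot z_2&=\sigma(z_1-z_2)+\lambda\big[1-\tilde c\,(2|z_1|^2+\rho^2|z_2|^2)\big]z_2 .
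\end{aligned}
$$

We have $\tfrac12\,d\|z\|^2/dt\le\lambda(\|z\|^2-|z_1|^4-\rho^2|z_2|^4)$, so the attractor is bounded uniformly in $\lambda$. Lemma 2(b) reduces the flow to the line $z_1=z_2$, where

$$
\dot z_1=\big[1-\tfrac32(1+\rho^2)\,\tilde c\,|z_1|^2\big]z_1 .
$$

This flow is simple and has exactly one attracting circle. The corresponding state is proportional to $\phi+(\sigma/q_+)\phi^*$. Choosing $\lambda,\tau,\epsilon,\eta$ small, in this order, gives $P^+$ and Eq. (10).

Replacing $\kappa$ by $\kappa^*$ exchanges the two valleys and gives $P^-$. We take $\epsilon$ and $\eta$ small enough for both cases, so the detuning is the same. ∎

## C Proof of Theorem 2

We use two general observations.

**Convergence.** Suppose an analytic flow has bounded forward trajectories and an analytic Lyapunov function $\mathcal L$. Suppose also that $\dot{\mathcal L}\le-C_1\|\dot x\|^2$ and $\|\nabla\mathcal L\|\le C_2\|\dot x\|$ on bounded sets, with positive constants. Then Łojasiewicz's inequality implies that each trajectory converges to one equilibrium [18].

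Near an equilibrium with an eigenvalue of positive real part, all trapped forward trajectories lie on a center-stable manifold of positive codimension [19]. Countably many such neighborhoods cover these equilibria. Hence almost every trajectory converges to an equilibrium with no such eigenvalue.

**Rank.** Let $S$ be real and symmetric, with at most two non-positive eigenvalues, and let $Sx=0$. If $S$ has a negative eigenvalue with real eigenvector $e$, then $\operatorname{Re}x$ and $\operatorname{Im}x$ must be linearly dependent. So $x$ is $e^{i\chi}$ times a real vector, and $\xi=ie^{i\chi}e$ satisfies

$$
\operatorname{Re}(x_r^*\xi_r)=0\ \text{ for all } r,\qquad\langle\xi,S\xi\rangle<0 . \tag{16}
$$

This argument is familiar from low-rank semidefinite optimization [20].

**Part (i).** Write $(a,b)=\sqrt{n_s}\,(iy,x)$, $p=P/\gamma$ and $n=|x|^2$. Equation (5) reads

$$
\dot x=\Big(\frac p{1+n}-1\Big)x-\mathcal D^Ty,\qquad\dot y=\mathcal Dx-y .
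$$

Trajectories are bounded, since $\tfrac12\,d(\|x\|^2+\|y\|^2)/dt\le\sum p-\|x\|^2-\|y\|^2$. The linearization of the on-site term is $-M$, where

$$
M\xi=\Big(1-\frac p{1+n}\Big)\xi+\frac{2p\,x\operatorname{Re}(x^*\xi)}{(1+n)^2}.
$$

As a real-linear operator, $M$ is symmetric and $M\ge1-p_{\max}$. Equation (11) gives $p_{\max}<1+g_0+\Lambda\le2$.

Following the mixed-potential method of Brayton and Moser [21], define

$$
\mathcal P=\sum_r\big[n_r-p_r\ln(1+n_r)\big]+2\operatorname{Re}\langle y,\mathcal Dx\rangle-\|y\|^2,\qquad\mathcal T=\|\dot x\|^2+\|\dot y\|^2 .
$$

Direct differentiation gives

$$
\dot{\mathcal P}=2\|\dot y\|^2-2\|\dot x\|^2,\qquad\dot{\mathcal T}\le2(p_{\max}-1)\|\dot x\|^2-2\|\dot y\|^2 .
$$

For any $\beta$ with $p_{\max}-1<\beta<1$, the function $\mathcal L=\mathcal T+\beta\mathcal P$ meets the conditions of the convergence observation.

An equilibrium satisfies $Sx=0$, where

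$$
S=\mathcal D^T\mathcal D+1-\frac p{1+n}=S_0+(1+g)\frac{n-|\phi|^2}{1+n},\qquad S_0=\mathcal D^T\mathcal D-g .
$$

Split an arbitrary vector as $\xi=z+z_\perp$, with $z\in Z$ and $z_\perp\perp Z$. Then

$$
\langle\xi,S_0\xi\rangle\ge\Lambda\operatorname{dist}(z,\mathcal K)^2+(\Omega-g_0)\|z_\perp\|^2-2g_0\|z\|\|z_\perp\| .
$$

Use $2g_0\|z\|\|z_\perp\|\le\tfrac\Omega2\|z_\perp\|^2+\theta\|z\|^2$ and $\Omega/2-g_0\ge g_0\ge\Lambda$. This yields

$$
\langle\xi,S_0\xi\rangle\ge\Lambda\operatorname{dist}(\xi,\mathcal K)^2-\theta\|\xi\|^2 . \tag{17}
$$

Since $S\ge S_0-(1+g)|\phi|^2$, Eqs. (11) and (17) show that $S$ is positive on $\mathcal K^\perp$. It has at most two non-positive eigenvalues.

If one of them is negative, Eq. (16) shows that $\lambda+M+\mathcal D^T\mathcal D/(1+\lambda)$ has a negative direction at $\lambda=0$. This operator is positive for large $\lambda$, so it is singular at some $\lambda>0$. That value is a growth rate of the linearized flow. Almost every trajectory therefore converges to an equilibrium with $S\ge0$.

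For such an equilibrium, use $\langle\phi,S_0\phi\rangle=0$ to obtain

$$
0\le\langle\phi,S\phi\rangle-\langle x,Sx\rangle=-\langle x,S_0x\rangle-\sum_r(1+g_r)\frac{(n_r-|\phi_r|^2)^2}{1+n_r}.
$$

With Eq. (17), this is Eq. (12).

Finally, suppose the left side of Eq. (12) vanishes. Then $x=\beta_1\operatorname{Re}\phi+\beta_2\operatorname{Im}\phi$ for complex $\beta_1,\beta_2$, and $|x_r|=|\phi_r|$. At the three neighbors of an $A$ site, the vectors $(\operatorname{Re}\phi_r,\operatorname{Im}\phi_r)$ are pairwise non-parallel. Three such vectors determine a real quadratic form on the plane, so $|\beta_1|=|\beta_2|=1$ and $\operatorname{Re}(\beta_1^*\beta_2)=0$. Hence $\beta_2=\pm i\beta_1$, as claimed.

**Part (ii).** The matched detuning gives $ch-iv=\tilde c\,h$. Equation (6) becomes

$$
\dot x=-\tilde c\,\frac{\partial E}{\partial x^*},\qquad E=\tfrac12\sum_r(n_r-h_r)^2\quad\text{on }Z .
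$$

The function $E$ is coercive and $\dot E=-2\|\dot x\|^2/|\tilde c|^2$, so the convergence observation applies.

At an equilibrium $Sx=0$, now with $S=\Pi(n-h)\Pi$. On the complement of $\mathcal K$ in $Z$ we have $S\ge\Lambda-\max|\phi_r|^2>0$. If $S$ has a negative eigenvalue, Eq. (16) gives a negative direction of the real Hessian $\mathcal H$, normalized so that the linearized flow is $\dot\xi=-\tilde c\,\mathcal H\xi$.

Along that flow, $I=\operatorname{Re}\langle\xi,\mathcal H\xi\rangle$ obeys $\dot I=-2\|\mathcal H\xi\|^2$. When $I<0$ this is at most $-2m|I|$, where $m$ is the smallest modulus of a negative eigenvalue of $\mathcal H$. The perturbation therefore grows exponentially.

Almost every limit thus has $S\ge0$, and then

$$
0\le\langle\phi,S\phi\rangle-\langle x,Sx\rangle=\langle x,gx\rangle-\sum_r(n_r-|\phi_r|^2)^2 .
$$

By Lemma 1, $x\in\mathcal K$ and $|x|=|\phi|$. The last step of part (i) completes the proof.

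**Part (iii).** Substitution shows that the state is stationary. For $U=\alpha=0$, the operator $M$ reduces to $M\xi=2\phi\operatorname{Re}(\phi^*\xi)/(1+|\phi|^2)$, which is non-negative. The squared norm of a linear perturbation $(\xi,\xi_A)$ decreases at the rate $2\operatorname{Re}\langle\xi,M\xi\rangle+2\|\xi_A\|^2$.

An undamped perturbation must have $\xi_A=0$, $\mathcal D\xi=0$ and $\xi_r=i\chi_r\phi_r$ with real $\chi_r$. The three values of a chiral $\phi$ around an $A$ site obey only one real linear relation, up to scale. So $\chi_r$ is equal on those three sites, and hence constant on the flake. The linear flow is bounded, so the global phase is a simple neutral mode and all other modes decay exponentially. ∎
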